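\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notation}{Notation}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\N{{\mathcal N}_\delta}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\def\HH{{\mathcal H}}
\def\one{{\mathbf 1}}

\begin{document}
\title{The Nikodym maximal function for parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of Wisewell's maximal
function estimate for parabolas \cite{Wis}. Let $n\geq2$, let $C$ be a
real $(n-1)\times(n-1)$ matrix, and consider the curves
\begin{equation}\label{curves}
\Gamma_y(\omega)=\{(\omega-ty-t^2Cy,\ t):t\in[-1,1]\},
\qquad y,\omega\in\R^{n-1},
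\end{equation}
with ``centre'' $\omega$ and ``direction'' $y$. They come from
H\"ormander's problem on oscillatory integrals \cite{Hor}. They include
Bourgain's counterexample \cite{Bou}, in which $n=3$, $C^2=0$, and a
single surface contains a curve in every direction. Wisewell found that
such families behave much better if the centres are prescribed instead
of the directions. The operator that measures this is the Nikodym
maximal function $\N$, defined below.

\begin{thm}[{Wisewell \cite[Theorem 12]{Wis}}]\label{thm:wis}
If $C^2=0$ then, up to a power of $\log1/\delta$,
$$\|\N\|_{n\to n}\lesssim\delta^{-\frac{n-2}{2n}}.$$
\end{thm}

The logarithms are not displayed in the statement in \cite{Wis}, but
they are present in the estimate proved there, through both the
hairbrush lemma and the dyadic sums. For $n=2$ Besicovitch's
construction shows that they cannot be omitted. We shall display all of
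ours: the factor is $(\log1/\delta)^{1/(2n)}$ for $n\geq3$ and
$(\log1/\delta)^{1/2}$ for $n=2$.

For straight lines the estimate follows from Wolff's theorem
\cite{Wol}, which corresponds to the dimension bound $\frac{n+2}2$.
Tao, Vargas and Vega \cite{TVV} derived that theorem from a bilinear
inequality. Miao, Yang and Zheng \cite{MYZ} and Xi \cite{Xi} reproved
it using auxiliary maximal functions, following Sogge. Wisewell adapts
yet another argument, due to Katz. She computes the locus of the
parabolas meeting two given ones, extracts large hairbrushes one at a
time, estimates the four sums that result, and treats each hairbrush by
a decomposition in three dyadic parameters.

Our proof has two steps. In Section~\ref{sec:straight} a change of
variable turns all the parabolas into lines. For Bourgain's example
this map was noted by Nadjimzadah \cite[Section 1.2]{Nad}, who points
out that it does not respect directions. What we use is that it
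respects centres. Straightening is studied more generally in \cite{GLX}
and \cite{GGNSZ}; the latter shows that in $\R^3$ the geometric
hypothesis of Katz's argument forces the curves to be equivalent to
lines.

In Section~\ref{sec:geom} we prove the estimate for lines from scratch
and deduce the main result (Theorem~\ref{thm:main}). The ingredients
are known ones. The hairbrush is Wolff's, and we estimate it by
C\'ordoba's $L^2$ method \cite{Cor}, with no division into planes, as in
Katz's argument and in \cite{TVV}. The separation of narrow from broad
points is that of Bourgain and Guth \cite{BG}. The saving comes from
applying these ideas to one level set of the multiplicity function:
the narrow points then need only a union bound, and the broad points
only a double count. No dyadic pigeonholing, extraction of hairbrushes
or rescaling of subfamilies is required. Section~\ref{sec:final}
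records some further consequences of the change of variable.

\subsection{Tubes and maximal functions}

\begin{notation}
Put $d=n-1$ and write points of $\R^n$ as $(x,t)\in\R^d\times\R$,
calling $t$ the height. Let $\B$ be the unit ball of $\R^d$. For
$0<\delta\leq\frac12$ set
$$T_y^\delta(\omega)=\{(x,t):|t|\leq1,\
|x-(\omega-ty-t^2Cy)|<\delta\}.$$
Implied constants depend only on $n$, $\|C\|$ and any Lebesgue exponents
involved. Cubes have sides parallel to the axes.
\end{notation}

\begin{defn}[Nikodym maximal function]
For $\omega\in\B$,
$$\N f(\omega)=\sup_{y\in\B}\frac1{|T_y^\delta(\omega)|}
\int_{T_y^\delta(\omega)}|f|.$$
Its norm from $L^q(\R^n)$ to $L^q(\B)$ is written $\|\N\|_{q\to q}$.
\end{defn}

The phase function in \cite{Wis} calls for a fixed neighbourhood of
$t=0$ to be removed from the tubes. That version of the operator is
bounded by a constant multiple of this one.

\section{Straightening the curves}\label{sec:straight}

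When $C^2=0$ the matrices $I-tC$ and $I+tC$ are inverse to each other,
and so
\begin{equation}\label{identity}
(I-tC)(\omega-ty-t^2Cy)=\omega-t(y+C\omega).
\end{equation}
Thus $(x,t)\mapsto((I-tC)x,t)$ takes each parabola to a line with the
same centre. We also dilate by $1/\delta$, so that the centres can be
taken to be lattice points.

\begin{defn}[Straight tube]
Let $\kappa=1+\|C\|+\sqrt d$. A straight tube is a set
$$T=\{(x,t):|t|\leq1,\ |x-\ell_T(t)|\leq\kappa\},$$
where $\ell_T:\R\to\R^d$ is affine and the centre $j_T:=\ell_T(0)$
belongs to $\Z^d$.
\end{defn}

All straight tubes have the same volume, and we normalise Lebesgue
measure on $\R^n$ to make it $1$. The part of a straight tube with
heights in an interval of length $h$ then has measure at most $h/2$.
For $j$ in $J:=\Z^d\cap[-2/\delta,2/\delta]^d$ define
$$\M g(j)=\sup_{T:\ j_T=j}\int_T|g|.$$

\begin{lem}\label{lem:straight}
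If $C^2=0$ and $1\leq q<\infty$, then
$\|\N\|_{q\to q}\lesssim\|\M\|_{L^q(\R^n)\to\ell^q(J)}$.
\end{lem}

\begin{proof}
Let $\Phi(x,t)=(\delta^{-1}(I-tC)x,t)$ and $g=f\circ\Phi^{-1}$. As $C$
is nilpotent, $\Phi$ has Jacobian $\delta^{-d}$, so
$\|g\|_q^q=\delta^{-d}\|f\|_q^q$. Each $\omega\in\B$ lies in
$\delta(j+[0,1)^d)$ for some $j\in J$. By \eqref{identity},
$\Phi(T_y^\delta(\omega))$ is contained in the straight tube with
$\ell_T(t)=j-t\delta^{-1}(y+C\omega)$. Since
$|T_y^\delta(\omega)|\sim\delta^d$, we get
$\N f(\omega)\lesssim\M g(j)$. Hence
$\|\N f\|_q^q\lesssim\delta^d\sum_{j\in J}\M g(j)^q$, which gives the
lemma.
\end{proof}

\section{Geometric methods}\label{sec:geom}

We shall prove Theorem~\ref{thm:wis} in the following explicit form.

\begin{thm}\label{thm:main}
Let $C^2=0$. If $n\geq3$ and $\frac{n+2}2<q<\infty$, then
$$\|\N\|_{q\to q}\lesssim
\delta^{-\frac{n-2}{2q}}(\log1/\delta)^{\frac1{2q}}.$$
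In particular this holds for $q=n$. If $n=2$, then
$\|\N\|_{2\to2}\lesssim(\log1/\delta)^{1/2}$.
\end{thm}

All the geometry comes from one inequality. An affine map
$u:\R\to\R^d$ satisfies $(t-s)u(0)=tu(s)-su(t)$, and therefore
\begin{equation}\label{affine}
|t-s|\,|u(0)|\leq|u(s)|+|u(t)|\qquad\text{for }s,t\in[-1,1].
\end{equation}
If two straight tubes $T,T'$ meet at height $t$, then
$|\ell_T(t)-\ell_{T'}(t)|\leq2\kappa$. By \eqref{affine}, any two such
heights $s,t$ satisfy $|t-s|\,|j_T-j_{T'}|\leq4\kappa$. Consequently
\begin{equation}\label{intersection}
|T\cap T'|\lesssim\frac1{1+|j_T-j_{T'}|}.
\end{equation}

\begin{defn}
For $R\geq2$, an \emph{$R$-family} is a set of straight tubes whose
centres are distinct and lie in a cube of side $R$. It is a
\emph{hairbrush} if some straight tube meets all of its members.
\end{defn}

An $R$-family has at most $(R+1)^d$ members. The next lemma is proved
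at the end of the section.

\begin{lem}[Hairbrush Lemma]\label{lem:hair}
Let the $R$-family $\HH$ be a hairbrush, let $F\subset\R^n$ be
measurable, and suppose that $|T\cap F|\geq\lambda>0$ for all
$T\in\HH$. Then
$$\#\HH\lesssim\lambda^{-n}|F|\log R.$$
\end{lem}

From it we obtain a bound on the overlap of an arbitrary family.

\begin{prop}[Multiplicity bound]\label{prop:mult}
For $n\geq3$ there is a constant $A=A(n,\kappa)$ with the following
property. If $\T$ is an $R$-family of $M$ tubes and
$\mu=\sum_{T\in\T}\one_T$, then for all $m>0$
\begin{equation}\label{mult}
|\{\mu\geq m\}|\leq A\,(R^{n-2}\log R)^{1/n}\,m^{-1-2/n}\,M.
\end{equation}
\end{prop}

\begin{proof}
Write the right hand side as $AB$. Fix $K=K(n)\geq6$ so large that
$4\cdot3^d(3/K)^{1/3}\leq\frac12$. We induct on
$\lfloor\log_2R\rfloor$; no implied constant below depends on $A$.

If $R\leq K$, the level set is empty unless $m\leq(K+1)^d$, and in that
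case its measure is at most $M/m\lesssim B$. So \eqref{mult} holds if
$A$ is large enough.

Now let $R>K$, and tile $\R^d$ by half-open cubes $Q$ of side $r=R/K$.
Let $\mu_Q$ be the sum of $\one_T$ over those $T\in\T$ whose centres
lie in the concentric cube $3Q$. These tubes form a $3r$-family, with
$2\leq3r\leq R/2$, and each tube is counted for $3^d$ cubes $Q$. The
inductive hypothesis therefore bounds the set of ``narrow'' points:
$$\Bigl|\bigcup_Q\{\mu_Q\geq m/2\}\Bigr|
\leq A\bigl((3r)^{n-2}\log R\bigr)^{1/n}(m/2)^{-1-2/n}\,3^dM
\leq4\cdot3^d(3/K)^{\frac{n-2}n}AB\leq\tfrac12AB.$$
There remains the set of ``broad'' points
$$F=\{\mu\geq m\}\cap\bigcap_Q\{\mu_Q<m/2\}.$$
It suffices to prove $|F|\lesssim B$, since a large choice of $A$ then
closes the induction.

Assume that $|F|>0$, put $\lambda=m|F|/(2M)$, and call $T\in\T$
\emph{heavy} if $|T\cap F|\geq\lambda$. Then
$$\sum_{T\text{ heavy}}|T\cap F|\geq\int_F\mu-\lambda M\geq\lambda M.$$
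We estimate in two ways the sum
$$\Sigma=\sum_{S\in\T}\ \sum_{\substack{T\text{ heavy}\\
|j_S-j_T|\geq r}}|S\cap T|.$$
If $j_T\in Q$, then every point of $T\cap F$ lies in at least $m/2$
tubes $S$ with $j_S\notin3Q$, and these satisfy $|j_S-j_T|\geq r$. So
$\Sigma\geq m\lambda M/2$. On the other hand, the heavy tubes meeting a
given $S$ form a hairbrush, and each term of $\Sigma$ is $O(1/r)$ by
\eqref{intersection}. Lemma~\ref{lem:hair} now gives
$$m\lambda M\lesssim\Sigma\lesssim\frac Mr\,\lambda^{-n}|F|\log R.$$
Substituting $|F|=2\lambda M/m$ and using $M\lesssim R^{n-1}$, we find
$$m^2\lambda^n\lesssim\frac Mr\log R\lesssim R^{n-2}\log R.$$
Hence $|F|=2\lambda M/m\lesssim B$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:straight} it is enough to bound $\M$. Put
$R=4/\delta$, so that tubes with distinct centres in $J$ form an
$R$-family.

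Let $n\geq3$ and $D=(R^{n-2}\log R)^{1/2}$. Choose $p$ with
$\frac{n+2}2<p<q$; its conjugate exponent satisfies $0<p'-1<2/n$. For
an $R$-family of $M$ tubes, Chebyshev's inequality and \eqref{mult}
give $m\,|\{\mu\geq m\}|\lesssim M\min\{1,(D/m)^{2/n}\}$, so
$$\|\mu\|_{p'}^{p'}\lesssim
M\int_0^\infty m^{p'-2}\min\{1,(D/m)^{2/n}\}\,dm\lesssim MD^{p'-1}.$$
Given $g$ and $\sigma>0$, choose for each $j$ with $\M g(j)>\sigma$ a
tube with centre $j$ and $\int_T|g|>\sigma$. For this family H\"older's
inequality gives
$$\sigma M\leq\int|g|\,\mu\lesssim\|g\|_p\,M^{1/p'}D^{1/p}.$$
In other words, $\#\{\M g>\sigma\}\lesssim D\sigma^{-p}\|g\|_p^p$. Also
$\|\M g\|_\infty\leq\|g\|_\infty$, so the Marcinkiewicz interpolation
theorem yields $\|\M g\|_q^q\lesssim D\|g\|_q^q$. This is the stated
bound.

For $n=2$ we use C\'ordoba's argument. Choose any tube $T_j$ with
centre $j$ for each $j\in J$. By \eqref{intersection}, the symmetric
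matrix $(|T_i\cap T_j|)$ has row sums $O(\log R)$. Hence
$\|\sum c_j\one_{T_j}\|_2^2\lesssim\log R\sum|c_j|^2$, and by duality
$\sum_j(\int_{T_j}|g|)^2\lesssim\|g\|_2^2\log R$. Now take the supremum
over the choice of tubes.
\end{proof}

It remains to treat hairbrushes. Here \eqref{affine} is used a second
time, to express the fact that a triangle is planar.

\begin{proof}[Proof of Lemma~\ref{lem:hair}]
We may assume that $\HH$ is non-empty, so $\lambda\leq1$. Let $S$ be a
straight tube meeting each $T\in\HH$, say at height $s_T$, and set
$$Y_T=\{(x,t)\in T\cap F:|t-s_T|\geq\lambda/2\}.$$
The part removed from $T\cap F$ has measure at most $\lambda/2$, so
$|Y_T|\geq\lambda/2$.

Fix $T\in\HH$. Let $L\subset\R^d$ be a one-dimensional subspace
containing the slope of $\ell_T-\ell_S$, and let $\pi$ be the
orthogonal projection onto $L^\perp$. Then $\pi(\ell_T-\ell_S)$ is
constant, and evaluation at $s_T$ shows that its length is at most
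$2\kappa$. Suppose that $Y_{T'}$ meets $T$ at height $t$. The affine
map
$$u=\pi(\ell_{T'}-\ell_T)=\pi(\ell_{T'}-\ell_S)-\pi(\ell_T-\ell_S)$$
satisfies $|u(t)|\leq2\kappa$ and $|u(s_{T'})|\leq4\kappa$. Since
$|t-s_{T'}|\geq\lambda/2$, \eqref{affine} gives
$$|\pi(j_{T'}-j_T)|=|u(0)|\leq12\kappa/\lambda.$$
So $j_{T'}$ lies in the cylinder of radius $12\kappa/\lambda$ about the
line $j_T+L$. Each unit length of this cylinder contains
$O(\lambda^{2-n})$ lattice points, and $|j_{T'}-j_T|\leq\sqrt d\,R$.
Summing \eqref{intersection} along the cylinder, we obtain
$$\sum_{T'\in\HH}|Y_T\cap Y_{T'}|\lesssim
\lambda^{2-n}\sum_{0\leq k\leq\sqrt dR}\frac1{1+k}
\lesssim\lambda^{2-n}\log R.$$
Finally, by Cauchy--Schwarz,
$$\Bigl(\frac\lambda2\,\#\HH\Bigr)^2
\leq\Bigl(\int_F\sum_{T\in\HH}\one_{Y_T}\Bigr)^2
\leq|F|\sum_{T,T'\in\HH}|Y_T\cap Y_{T'}|
\lesssim|F|\,\#\HH\,\lambda^{2-n}\log R,$$
which rearranges to the lemma.
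\end{proof}

\section{Final remarks}\label{sec:final}

The identity \eqref{identity} also accounts for the other results on
the case $C^2=0$ in \cite{Wis}. A \emph{curved Nikodym set} is one that
contains, for each $\omega\in\B$, a curve $\Gamma_y(\omega)$ with
$y\in\B$.

\begin{prop}\label{prop:dim}
Let $C^2=0$. Suppose that every bounded subset of $\R^n$ containing a
unit segment in each direction has Hausdorff (respectively upper
Minkowski) dimension at least $s$. Then so does every curved Nikodym
set.
\end{prop}

\begin{proof}
Compose the straightening map with the projective map of Carbery
\cite{Car} to get $\Psi(x,t)=((I-tC)x/t,\,1/t)$. This is Lipschitz on
bounded subsets of $\{\frac12\leq t\leq1\}$. By \eqref{identity}, it
takes the part of $\Gamma_y(\omega)$ in that slab to the segment
$\{(\tau\omega-y-C\omega,\tau):1\leq\tau\leq2\}$, which has direction
$(\omega,1)$. Finitely many rotated copies of the union of these
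segments contain a unit segment in every direction.
\end{proof}

Katz and Tao \cite{KT} proved the hypothesis for Minkowski dimension
with $s=\frac{n-1}\alpha+1$, where $\alpha=1.675\ldots$ is the largest
root of $\alpha^3-4\alpha+2$. So we recover the bound
$0.5969\ldots n+0.403\ldots$ of \cite[Theorem 19]{Wis}, whose original
proof also rests on \cite{KT}.

We can also see why prescribing directions gives no such results: the
straightened curve has slope $-(y+C\omega)$, which depends on the
centre. Given a small $y$, choose $\omega\perp\ker C$ so that
$-C\omega$ is the orthogonal projection of $y$ onto the range of $C$.
That range lies in $\ker C$, so both $\omega$ and $y+C\omega$ are
orthogonal to it. All the resulting lines lie in one subspace of
dimension $n-\operatorname{rank}C$, which is the compression found in
\cite[Proposition 29]{Wis}.

The argument of Section~\ref{sec:geom} does not remove the last
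logarithm, which comes from the harmonic sum in the Hairbrush Lemma.
However, the proof of Lemma~\ref{lem:straight} transfers any better
estimate for $C=0$ to all $C$ with $C^2=0$. An example is the bound
$\delta^{-\varepsilon}$ for the Kakeya maximal function in $\R^3$
announced in \cite{OAI}, which passes to the case $C=0$ through the
projective map. That work is far longer than the proof above, and we
have not used it.

\end{document}
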